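\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Ker}{\mathcal{K}}
\newcommand{\tp}{\mathsf{t}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\rank}{rank}

\title{The generic inverse vibrational problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study how many isotopic variants of a molecule are needed to recover its harmonic force field from vibrational frequencies alone. For a non-linear molecule with $N\geq 5$ atoms, a generic force field and generic masses, we prove that the spectra leave finitely many force fields if and only if there are at least $\lfloor 3N/2\rfloor-1$ of them. Thus the count given by the classical product and sum rules is sharp. Under a mild condition on the geometry we also prove that $\lfloor 3N/2\rfloor$ spectra determine the force field uniquely.
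\end{abstract}

\maketitle

\section{Introduction}

The inverse vibrational problem asks for the force constants of a molecule, given its frequencies of vibration. A non-linear molecule with $N$ atoms has $n=3N-6$ frequencies and $n(n+1)/2$ force constants, so one spectrum is far from enough. The traditional remedy is isotopic substitution, which changes the masses of the atoms and leaves the force constants alone \cite{WDC}. The multiplicity of solutions has been discussed since the work of Taylor \cite{Taylor}; see \cite{TP,YKKP}.

Our aim is to find how many substitutions are required. Spectra of different isotopic variants are not independent, because they obey the Teller--Redlich product rule \cite{Redlich} and the sum rule of Decius and Wilson \cite{DW}. After allowing for these two rules, a parameter count shows that about $3N/2$ spectra are necessary. The count cannot show that they are sufficient. There could be further relations among the frequencies, and there could be isolated false solutions which survive every substitution. We prove that generically neither happens.

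\subsection{Statement of the main result}
Fix distinct equilibrium positions $x_1,\dots,x_N\in\R^3$, not all on a line. We extend the dot product bilinearly to complex vectors. Let
$$R=\{(t+\theta\times x_a)_{a=1}^N \mid t,\theta\in\C^3\},\qquad W=R^{\perp}\subset\C^{3N}.$$
Here $R$ is the space of infinitesimal rigid motions. The space $W$ consists of the systems of forces on the atoms with zero resultant and zero moment, and $\dim W=n$. Let $\Sym^2W$ be the space of complex symmetric $3N\times 3N$ matrices with image in $W$. A \emph{force field} is a real positive semidefinite $H\in\Sym^2W$ of rank $n$.

For a vector $\mu=(\mu_1,\dots,\mu_N)$ of inverse masses, put $D_\mu=\diag(\mu_1I_3,\dots,\mu_NI_3)$. The \emph{spectrum} of $H$ at $\mu$ is the unordered list of non-zero eigenvalues of $D_\mu H$. These are the squared frequencies.

We call the geometry \emph{fully spatial} if deleting any three atoms leaves a set which is not collinear, and some five atoms have the property that no four of them are coplanar. This holds, for example, when $N\geq 6$ and no four atoms are coplanar.

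\begin{theorem}\label{thm.main}
Let $N\geq5$. Let the force field $H$ and the positive vectors $\mu^1,\dots,\mu^K$ be generic.
\begin{itemize}
\item[(i)] If $K<\lfloor 3N/2\rfloor-1$, then $H$ lies in a positive-dimensional family of force fields with the same $K$ spectra.
\item[(ii)] If $K\geq\lfloor 3N/2\rfloor-1$, then only finitely many elements of $\Sym^2W$ have the same $K$ spectra as $H$.
\item[(iii)] If $K\geq\lfloor 3N/2\rfloor$ and the geometry is fully spatial, then $H$ is the only element of $\Sym^2W$ with these $K$ spectra.
\end{itemize}
\end{theorem}

\begin{example}
A fully spatial molecule with $12$ atoms has $465$ force constants. Sixteen spectra leave a continuum of force fields, seventeen leave finitely many, and eighteen leave one.
\end{example}

\begin{remark}
Part (iii) needs some condition on the geometry. If the molecule is planar, reflect the displacement of every atom in its plane. This preserves $W$ and commutes with each $D_\mu$, so it carries a generic $H$ to a different force field with the same spectrum at every $\mu$.
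\end{remark}

\begin{remark}
The geometry in Theorem \ref{thm.main} is fixed and known, and no assignment of frequencies to modes is needed. On the other hand the masses are treated as free parameters, and no symmetry is imposed on $H$. The theorem does not cover masses restricted to a short list of available isotopes.
\end{remark}

\subsubsection{Comparison with earlier results}
Part (i) is the classical count, and is included for completeness. Relations among isotopic frequencies were studied in \cite{Redlich,DW,Heicklen}. Such relations give lower bounds on $K$. In the other direction, force fields of individual small molecules have been fitted to data from many isotopic species, as in \cite{Bak}. General results on identification, such as \cite{Sontag}, use a number of experiments proportional to the number of parameters, which here is of order $N^2$. They also recover only what the totality of all experiments determines. As far as we know, neither an upper bound of order $N$ nor generic uniqueness for arbitrary $N$ has been proved before.

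\subsection{Physical motivation}
In the Born--Oppenheimer approximation, $H$ is the Hessian of an electronic energy which does not depend on the nuclear masses. It is the basic quantitative description of the bonds of the molecule, and infrared and Raman spectroscopy give access to it through its spectra. In practice the missing information is often supplied by a sparse model or by regularization towards a computed force field \cite{YKKP}. Theorem \ref{thm.main} says how much data is needed, in principle, to do without such assumptions.

\subsection{Relation to inverse eigenvalue problems}
In the classical multiplicative inverse eigenvalue problem \cite{Friedland}, the matrix $H$ is known and one seeks a diagonal $D$ such that $DH$ has a given spectrum. Here the roles are reversed, and two features make the problem delicate. First, a mass vector has only $N$ entries, while it contributes about $3N$ equations. These equations therefore cannot be put in general position one at a time. Second, $D_\mu$ commutes with independent rotations at the $N$ atoms. These rotations are detected only through the requirement that $H$ kills the rigid motions.

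To prove part (ii) we make three atoms heavy, which separates the rotations from the other unknowns. We then take the atoms to be weakly coupled, with stiffnesses equal to the cube roots of unity. One mass parameter can now bring all three frequencies of an atom into resonance at once, and the problem becomes combinatorial. For part (iii) we show that the spectra at all masses determine a generic $H$.

\section{Background in Algebraic Geometry}

A property holds \emph{generically} on a complex vector space if it holds on a non-empty Zariski open set. The force fields and positive mass vectors form a non-empty Euclidean open set of real points of $\Sym^2W\times\C^{NK}$. A generic property thus holds for all of them outside a proper algebraic subset, and we are free to verify it using complex parameters.

Let $k_0\subset\C$ be the field generated by the coordinates of the $x_a$. A point is \emph{transcendental} if its coordinates, in a basis defined over $k_0$, are algebraically independent over $k_0$. We use the following standard facts. For (i) and (ii) see \cite[Exercises II.3.19 and II.3.22]{Hartshorne}, and for (iii) see \cite[Chapter VIII, \S4]{Lang}.

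\begin{proposition}\label{prop.facts}
\begin{enumerate}
\item[(i)] A constructible condition defined over $k_0$ which holds at a transcendental point holds generically.
\item[(ii)] Suppose that a polynomial map $\Psi$ defined over $k_0$ has injective differential at some point. If $y$ is transcendental, then $\Psi^{-1}(\Psi(y))$ is finite and its points are algebraic over $k_0(y)$.
\item[(iii)] Let $k\subset\C$ be algebraically closed, and let $L_1,L_2,L_3\subset\C$ be extensions which are algebraically independent over $k$. Then multiplication $L_1\otimes_kL_2\otimes_kL_3\to\C$ is injective.
\end{enumerate}
\end{proposition}

We also use the semicontinuity of rank in three ways, for linear systems whose coefficients are rational functions of parameters.
\begin{itemize}
\item The generic rank is at least the rank at any particular value of the parameters.
\item Equations which follow from the system for generic parameters may be added to it before we specialize.
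\item Suppose that, after we form linear combinations of the equations and rescale the unknowns, the system has a limit as a parameter $s$ tends to $0$. Then its rank for small $s\neq0$ is at least the rank of the limit.
\end{itemize}

\section{Reduction to the case of three heavy atoms}

\subsection{Internal coordinates}
Write $c_j(M)$ for the $j$-th elementary symmetric function of the eigenvalues of $M$. If the columns of $B$ form a basis of $W$, then $H=BFB^\tp$ for a unique symmetric $n\times n$ matrix $F$, and
$$c_j(D_\mu H)=c_j(G_\mu F),\qquad G_\mu=B^\tp D_\mu B.$$
This is Wilson's $GF$ form of the problem \cite{WDC}. The $K$ spectra are equivalent to the vector
$$\Psi(H)=\big(c_j(G_{\mu^k}F)\big)_{1\le j\le n,\ 1\le k\le K}.$$

\begin{proof}[Proof of Theorem \ref{thm.main}(i)]
We have $c_1(D_\mu H)=\sum_a\mu_a\tr H_{aa}$ and $c_n(G_\mu F)=\det G_\mu\det F$. These are the sum and product rules. They give $\rank d\Psi\le N+1+(n-2)K$. If $K\le(3N-4)/2$, then
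$$\frac{n(n+1)}2-\big(N+1+(n-2)K\big)\geq\frac{N-4}{2}>0.$$
The rank of $d\Psi$ is constant near a generic real $H$, so the real level set through $H$ is a manifold of positive dimension.
\end{proof}

\subsection{The heavy triangle}
Number the atoms so that $x_1,x_2,x_3$ are not collinear, and let $\Pi\subset\C^3$ be the span of their differences. Let $T\subset W$ be the subspace supported on these three atoms. It has a basis $k_{12},k_{23},k_{13}$. Here $k_{ij}$ has entry $d_{ij}$ at atom $i$ and entry $d_{ji}=-d_{ij}$ at atom $j$, where $d_{ij}$ is the unit vector from $x_i$ to $x_j$.

A force $f$ on any other atom $a$ can be balanced by forces on the triangle, uniquely up to an element of $T$. Let $\rho_a(f)$ be the balancing system which is orthogonal to $T$. This identifies $W$ with $T\oplus\bigoplus_{a\geq4}\C^3$, a sum of
$$m=N-2$$
\emph{blocks} of dimension three. For $\kappa\in\C^3$ define a symmetric map $\Gamma(\kappa)\colon T\to T$ and maps $C_a(\kappa)\colon\C^3\to T$ by
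$$\tau\cdot\Gamma(\kappa)\tau'=\sum_{i=1}^3\kappa_i\,\tau_i\cdot\tau_i',\qquad
\tau\cdot C_a(\kappa)f=\sum_{i=1}^3\kappa_i\,\tau_i\cdot\rho_a(f)_i .$$
Then $\Gamma(1,1,1)=I$ and $C_a(1,1,1)=0$. Write $\Gamma(\kappa)=\sum_i\kappa_i\Gamma_i$. Fix $\kappa^*=(1,2,3)$, and put $\Gamma=\Gamma(\kappa^*)$ and $C_a=C_a(\kappa^*)$.

\begin{lemma}\label{lem.C}
The image of $C_a^\tp$ is $\Pi$. In particular $\ker C_a^\tp$ is a line in $T$.
\end{lemma}
\begin{proof}
We show that $\ker C_a=\Pi^\perp$. A force normal to $\Pi$ is balanced by normal forces on the triangle. These form $\rho_a(f)$ since they are orthogonal to $T$, and so $C_af=0$.

Conversely, suppose that $C_af=0$ and let $\rho=\rho_a(f)$. Pairing with $k_{ij}$ gives
$$(\rho_i-\rho_j)\cdot d_{ij}=0,\qquad(\kappa^*_i\rho_i-\kappa^*_j\rho_j)\cdot d_{ij}=0.$$
Hence $\rho_i\cdot d_{ij}=0$ for all $i\ne j$. Each $\rho_i$ is then normal to $\Pi$, and so is $f=-\sum_i\rho_i$.
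\end{proof}

\begin{lemma}\label{lem.triangle}
Let $F_T$ be a generic symmetric map of $T$, and let $\zeta$ be a skew map of $T$. Suppose that the derivatives of $\tr(\Gamma_1F_T)$, $\tr(\Gamma_2F_T)$ and $c_2(\Gamma F_T)$ in the direction $[\zeta,F_T]$ all vanish. Then $\zeta=0$.
\end{lemma}
\begin{proof}
We first show that $\Gamma_1v,\Gamma_2v,\Gamma_3v$ are independent for generic $v=\sum s_{ij}k_{ij}$. Let $\gamma_i$ be the cosine of the angle of the triangle at $x_i$. For $\{i,j,l\}=\{1,2,3\}$ we have $k_{jl}\cdot\Gamma_iv=0$, while $k_{ij}\cdot\Gamma_iv$ equals $p_{ij}=s_{ij}+\gamma_is_{il}$. The relevant determinant is $p_{12}p_{23}p_{31}+p_{13}p_{21}p_{32}$. Its coefficient of $s_{12}s_{23}s_{13}$ is $2(1+\gamma_1\gamma_2\gamma_3)\neq0$. This proves independence. It also shows that the positive definite map $\Gamma$ is not scalar.

Identify skew maps of $T$ with vectors by the cross product. Take $F_T=vv^\tp+s\,ww^\tp$ and put $z=v\times w$. Then
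$$\tr(\Gamma_iF_T)=v\cdot\Gamma_iv+O(s),\qquad c_2(\Gamma F_T)=s\,z\cdot(\adj\Gamma)z.$$
After rescaling, the three conditions tend as $s\to0$ to the orthogonality of $\zeta$ to
$$v\times\Gamma_1v,\qquad v\times\Gamma_2v,\qquad z\times(\adj\Gamma)z .$$
Since $\sum_i\Gamma_iv=v$, the first two vectors span $v^\perp$ for generic $v$. The third is not in $v^\perp$ for generic $(v,w)$. Indeed, we may take $z$ real and not an eigenvector of $\Gamma$, and then take $v=z\times(\adj\Gamma)z$. So the three vectors are generically independent.
\end{proof}

We now fix a real orthonormal basis of each block. In the block of an atom $a\ge4$ we choose a basis with no vector in $\Pi$. In $T$ we take an eigenbasis of a generic real symmetric map. Then no basis vector of $T$ lies in any $\ker C_a^\tp$, and Lemma \ref{lem.triangle} holds for generic \emph{diagonal} $F_T$. We denote the resulting $n=3m$ basis vectors by $e_p$.

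\subsection{A statement for linear systems}
Let $\Sigma$ be the space of symmetric $n\times n$ matrices whose diagonal blocks are diagonal. Let $F\in\Sigma$ have distinct diagonal entries within each block. Then every symmetric matrix has the form
$$\sigma+[\zeta+\xi,F],$$
where $\sigma\in\Sigma$, the matrix $\zeta$ is skew and supported on the block $T$, and $\xi=\bigoplus_{a\neq T}\xi_a$ is skew and supported on the other diagonal blocks.

For $\alpha=(\kappa,\nu_4,\dots,\nu_N)\in\C^N$ put
$$G(\alpha)=\Gamma(\kappa)\oplus\bigoplus_{a\geq4}\nu_aI_3,\qquad X(\alpha)=[\zeta,\Gamma(\kappa)]+[\xi,C(\kappa)].$$
Here $C(\kappa)$ is the symmetric matrix whose only non-zero blocks are the $C_a(\kappa)$ and their transposes. Consider the following linear equations in $(\sigma,\zeta,\xi)$:
\begin{equation}\tag{$A_\alpha$}
\frac{d}{ds}\Big|_{s=0}c_j\big((G(\alpha)-sX(\alpha))(F+s\sigma)\big)=0,\qquad j=1,\dots,n.
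\end{equation}
When $G(\alpha)F$ has simple eigenvalues, these equations say that each eigenvalue is stationary. Theorem \ref{thm.main}(ii) reduces to the following statement.

\begin{itemize}
\item[(S)] If $K=\lfloor3N/2\rfloor-1$, there are $F$ and $\alpha^1,\dots,\alpha^K$ such that the systems $(A_{\alpha^k})$ have no common non-zero solution.
\end{itemize}

\begin{proposition}\label{prop.reduction}
If \emph{(S)} holds, then $d\Psi$ is injective for generic $(H,\mu^1,\dots,\mu^K)$.
\end{proposition}
\begin{proof}
Divide the basis vectors of $T$ by $\epsilon$ and take $\mu=(\epsilon^2\kappa,\nu_4,\dots,\nu_N)$. In this basis of $W$,
$$G_\mu=G(\alpha)+\epsilon C(\kappa)+O(\epsilon^2).$$
Write a variation of $F$ as $\epsilon\sigma+[\epsilon\zeta+\xi,F]$. The function $c_j(GF)$ is invariant under simultaneous orthogonal conjugation of $G$ and $F$. So varying $F$ by $[\epsilon\zeta+\xi,F]$ has the same effect as varying $G_\mu$ by $-[\epsilon\zeta+\xi,G_\mu]$. Since $[\xi,G(\alpha)]=0$, the latter variation is $-\epsilon X(\alpha)+O(\epsilon^2)$. Divide the equations $d\Psi=0$ by $\epsilon$. As $\epsilon\to0$ they tend to the systems $(A_{\alpha^k})$, and semicontinuity applies.
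\end{proof}

Apply Proposition \ref{prop.facts} to the map $(H,\mu^1,\dots,\mu^K)\mapsto(\Psi(H),\mu^1,\dots,\mu^K)$. We see that (S) implies Theorem \ref{thm.main}(ii).

\section{Resonant masses -- Proof of Theorem \ref{thm.main}(ii)}

\subsection{Setup and notation}
Let $K=\lfloor 3N/2\rfloor-1$ and
$$L=K-1=m+\lfloor m/2\rfloor+1.$$
From now on $a$ and $b$ denote blocks. We number the blocks $1,\dots,m$ so that $T$ is block $2$.

The equation with $j=1$ in $(A_\alpha)$ is linear in $\alpha$. Since $K\geq N$, generic $\alpha^k$ span $\C^N$. In proving (S) we may therefore add the equations
\begin{equation}\label{eq.trace}
\tr(G(\alpha)\sigma)=\tr(X(\alpha)F)\quad\text{for all }\alpha\in\C^N .
\end{equation}
For $\nu\in\C^m$ let $\alpha(\nu)$ be the vector with $\kappa=\nu_T(1,1,1)$ and with entry $\nu_a$ for each block $a\neq T$. Then $G(\alpha(\nu))=\bigoplus_a\nu_aI_3$ and $X(\alpha(\nu))=0$. Let $\alpha^*$ be a vector with $\kappa=\kappa^*$, and call its other entries $\nu_a^*$.

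Given $\nu^1,\dots,\nu^L$, let $\Ker$ be the space of common solutions of \eqref{eq.trace}, of $(A_{\alpha^*})$ and of the $L$ systems $(A_{\alpha(\nu^k)})$. Define linear forms
$$\iota_a=\tr\,(F^{-1}\sigma F^{-1})_{aa}\quad\text{for all }a,\qquad
\theta_a=2\tr\big(C_a\xi_a(F^{-1})_{aT}\big)\quad\text{for }a\neq T.$$

\begin{proposition}\label{prop.K}
For generic $F,\nu^1,\dots,\nu^L,\nu^*$ we have $\dim\Ker\le L-m$, and the forms $\theta_a$ with $a\neq T$ have no common non-zero root in $\Ker$.
\end{proposition}

\begin{proof}[Proof of \emph{(S)}, assuming Proposition \ref{prop.K}]
Since $\tr (GF)^{-1}=c_{n-1}/c_n$, the system $(A_\alpha)$ implies
\begin{equation}\label{eq.inverse}
\tr(G^{-1}F^{-1}\sigma F^{-1})-\tr(G^{-1}XG^{-1}F^{-1})=0,
\end{equation}
where $G=G(\alpha)$ and $X=X(\alpha)$. Perturb $\alpha(\nu)$ by taking $\kappa=\nu_T((1,1,1)+\delta\kappa^*)$. Then the left side of \eqref{eq.inverse} is
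\begin{equation}\label{eq.expand}
\sum_a\frac{\iota_a}{\nu_a}+\delta\sum_a\frac{\theta_a}{\nu_a}+O(\delta^2).
\end{equation}
Both sums run over all blocks, and
$$\theta_T=-\tr\big(\Gamma(F^{-1}\sigma F^{-1})_{TT}\big)-\tr\big([\zeta,\Gamma](F^{-1})_{TT}\big)$$
does not depend on $\nu$.

Any $m$ rows of the $L\times m$ matrix $(1/\nu^k_a)$ are independent. By Proposition \ref{prop.K}, the $L$ forms $\sum_a\theta_a/\nu_a^k$ thus have no common non-zero root in $\Ker$. Since $\dim\Ker\leq L-m$, the same is true of the forms indexed by some set $J$ of size $L-m$.

Perturb $\alpha(\nu^k)$ for $k\in J$ only, and take $\alpha^K=\alpha^*$. The $m$ unperturbed systems give $\iota_a=0$ for every $a$. For $k\in J$, subtract these equations from \eqref{eq.expand} and divide by $\delta$. As $\delta\to0$ we obtain the equations defining $\Ker$ together with $\sum_a\theta_a/\nu_a^k=0$ for $k\in J$. This system has only the zero solution, which proves (S).
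\end{proof}

The argument also shows that the $\iota_a$ vanish on $\Ker$ for generic parameters. We add the equations $\iota_a=0$ to those defining $\Ker$.

\subsection{Weak coupling}
Take $F=\diag(f_p)+\eta E$, where $E$ is symmetric with zero diagonal blocks and all other entries non-zero. Write
$$\sigma=\eta\diag(f_p\ell_p)+u,\qquad U_{pq}=\frac{2E_{pq}u_{pq}}{f_pf_q},$$
where $u$ has zero diagonal blocks. Let $F_T$ be the block of $\diag(f_p)$ on $T$, and let $E_{Tp}\in T$ be the part of the $p$-th column of $E$ in $T$. We compute limits of the equations of $\Ker$ as $\eta\to0$, with the other parameters generic. The symbol $\equiv$ means equality up to a linear form in $u$.

\smallskip
\emph{The systems $(A_{\alpha(\nu^k)})$.} Put $\lambda_p=\nu_af_p$ for $p$ in block $a$. To second order in the off-diagonal entries of $F$, the corresponding eigenvalue of $G(\alpha(\nu))F$ is
$$\lambda_p+\sum_{b\ne a}\sum_{q\in b}\frac{\nu_a\nu_bF_{pq}^2}{\lambda_p-\lambda_q}.$$
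Differentiate and divide by $\eta\lambda_p$. In the limit we obtain, for each $\nu=\nu^k$,
\begin{equation}\label{eq.main}
\ell_p+\sum_{q\notin a}\frac{\lambda_q}{\lambda_p-\lambda_q}\,U_{pq}=0 .
\end{equation}

\emph{The traces.} For $a\neq T$, equation \eqref{eq.trace} includes $\tr\sigma_{aa}=0$. Divide this equation and $\iota_a=0$ by $\eta$. The limits are
\begin{equation}\label{eq.two}
\sum_{p\in a}f_p\ell_p=0,\qquad\sum_{p\in a}f_p^{-1}\ell_p\equiv0 .
\end{equation}

\emph{The system $(A_{\alpha^*})$ away from $T$.} Let $p\in a\neq T$, and put $\lambda_p^*=\nu_a^*f_p$ and $G=G(\alpha^*)$. If $FGv=\lambda v$, then a variation $-X$ of $G$ changes $\log\lambda$ by $-v^\tp Xv/v^\tp Gv$. The eigenvector $v$ near $e_p$ has $T$-component
$$\eta\nu_a^*(\lambda_p^*-F_T\Gamma)^{-1}E_{Tp}+O(\eta^2).$$
The $(T,a)$ block of $X$ is $-C_a\xi_a$, and $\zeta$ contributes only $O(\eta^2)$. After division by $\eta$ the limit is
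\begin{equation}\label{eq.star}
\ell_p+2\,y_p\cdot\xi_ae_p\equiv0,\qquad y_p=C_a^\tp(\lambda_p^*-F_T\Gamma)^{-1}E_{Tp}.
\end{equation}
The coefficients of $u$ in \eqref{eq.two} and \eqref{eq.star} are defined whenever the $f_p$ are non-zero and the $\lambda_p^*$ are distinct and are not eigenvalues of $F_T\Gamma$.

\smallskip
\emph{The block $T$.} The three remaining eigenvalues of $GF$ tend to those of $\Gamma F_T$. The contributions of $\sigma$ and $\xi$ to their variations are $O(\eta)$. The same holds in \eqref{eq.trace} when $\alpha$ is supported on the triangle. In the limit, $c_2(\Gamma F_T)$ and the $\tr(\Gamma_iF_T)$ are stationary in the direction $[\zeta,F_T]$. By Lemma \ref{lem.triangle} this forces $\zeta=0$.

\smallskip
\emph{The forms $\theta_a$.} Finally, $\theta_a/2\eta$ tends to
\begin{equation}\label{eq.theta}
\bar\theta_a=\sum_{p\in a}f_p^{-1}\,y_p'\cdot\xi_ae_p,\qquad y_p'=C_a^\tp F_T^{-1}E_{Tp}.
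\end{equation}

The unknown $\zeta$ does not occur in \eqref{eq.main}--\eqref{eq.theta}. Both assertions of Proposition \ref{prop.K} are lower bounds on ranks. It therefore suffices to find one choice of $f,E,\nu^k,\nu^*$ with the following property.

\begin{itemize}
\item[(W)] The solutions $(\ell,u,\xi)$ of \eqref{eq.main}, \eqref{eq.two} and \eqref{eq.star} form a space of dimension at most $L-m$, in which the $\bar\theta_a$ have no common non-zero root.
\end{itemize}

\subsection{Resonance patterns}
Index the coordinates by pairs $p=(a,i)$ with $i\in\Z/3$, and set
$$f_{(a,i)}=\omega^i,\qquad\omega=e^{2\pi\sqrt{-1}/3}.$$
A \emph{pattern} on a set of blocks consists of a total order $\prec$ on the set and a colour $s_a\in\Z/3$ for each of its blocks. Let $r_a\geq1$ be the position of $a$ in the order. We assign the masses
$$\nu_a=\omega^{-s_a}(1+t^{r_a}),$$
and $\nu_b=b+1$ for blocks $b$ outside the set. For $a$ in the set, $\lambda_{(a,i)}=\omega^{i-s_a}(1+t^{r_a})$. All the $\lambda_p$ are distinct for small $t\neq0$.

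Multiply equation \eqref{eq.main} for $p=(a,s_a+c)$ by $t^{r_a}$ and let $t\to0$. Only the terms $q=(b,s_b+c)$ have small denominators. Their coefficients tend to $1$ if $b\succ a$ and to $0$ if $b\prec a$. The limit is
\begin{equation}\label{eq.pattern}
\sum_{b\succ a}U_{(a,s_a+c),(b,s_b+c)}=0\qquad(c\in\Z/3).
\end{equation}
We call \eqref{eq.pattern} the \emph{equations of $a$} in the pattern. If $p$ lies in a block outside the set, then \eqref{eq.main} has a limit without rescaling, namely $\ell_p\equiv0$.

Let $Z=\emptyset$ if $m$ is even, and $Z=\{1,3,\dots,m\}$ if $m$ is odd. Note that $T\notin Z$ and $|Z|\le L-m$.

\begin{lemma}\label{lem.patterns}
There are $m+\lfloor m/2\rfloor$ patterns on the set of all blocks, and one pattern on $Z$, whose equations together force $U=0$.
\end{lemma}
\begin{proof}
For $a<b$, say that the unknown $U_{(a,i),(b,j)}$ has \emph{type} $j-i\in\Z/3$.

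\emph{Types $0$ and $-1$.} For $h=1,\dots,m$ use the order
$$h\prec\dots\prec m\prec1\prec\dots\prec h-1,$$
with colour $0$ on the blocks $a\geq h$ and colour $1$ on the rest. Arrange the coordinates around a circle in the order
$$(1,0),\dots,(m,0),\ (1,1),\dots,(m,1),\ (1,2),\dots,(m,2).$$
For given $h$ and $c$, the coordinates $(a,s_a+c)$ form the arc of $m$ consecutive points which starts at $(h,c)$. Every such arc occurs. Hence $\sum_{j=1}^{l}U_{p,p+j}=0$ for every $p$ and every $l<m$. It follows that $U_{p,p+j}=0$ for $0<j<m$. These are exactly the unknowns of types $0$ and $-1$.

\emph{Type $1$.} For $a<b$ write $V_{ab}$ for the function $i\mapsto U_{(a,i),(b,i+1)}$. In any further pattern, a pair $a<b$ contributes to \eqref{eq.pattern} only if $s_b=s_a+1$, and then it contributes $V_{ab}(s_a+c)$. For $1\leq k\leq m/2$ let $P_k$ be the pattern with order
$$m\prec m-1\prec\dots\prec2k+1\prec1\prec2\prec\dots\prec2k$$
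and with colours
$$\begin{array}{c|ccc}
 & a\le 2k-2 & a\in\{2k-1,2k\} & a>2k\\ \hline
a\text{ odd} & 2&0&2\\
a\text{ even} & 0&1&1
\end{array}$$
On $Z$ use the natural order, with colour $0$ on the block $m$ and colour $2$ on the others. We prove by induction on $b$ that $V_{ab}=0$ for all $a<b$.

Suppose that $b=2k-1$. For $j<k$ the equations of $b$ in $P_j$ read
$$\sum_{a\text{ even},\ 2j\le a<b}V_{ab}=0 .$$
So $V_{ab}=0$ for even $a$. Now let $a<b$ be odd. If $b<m$, the equations of $a$ in $P_k$ reduce to $V_{ab}=0$, by induction and because $s_{2k}\ne s_a+1$. If $b=m$, the equations of $a$ in the pattern on $Z$ reduce to $V_{ab}=0$.

Suppose that $b=2k$. If $a=2k-1$, or if $a<b$ is even, the equations of $a$ in $P_k$ reduce by induction to $V_{ab}=0$. For $j<k$ the equations of $b$ in $P_j$ read
$$V_{2j-1,b}+\sum_{a\text{ even},\ a\le 2j-2}V_{ab}=0 .$$
So $V_{2j-1,b}=0$ as well.
\end{proof}

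\subsection{Proof of Proposition \ref{prop.K}}
We verify (W). Take for $\nu^1,\dots,\nu^L$ the masses of the $L$ patterns in Lemma \ref{lem.patterns}. By semicontinuity we may pass to the limit $t\to0$. The lemma gives $u=0$. The last mass vector then gives $\ell_p=0$ in every block outside $Z$. For $a\in Z$, equations \eqref{eq.two} become
$$\sum_i\omega^i\ell_{(a,i)}=\sum_i\omega^{-i}\ell_{(a,i)}=0,$$
so $\ell_p$ has a constant value $t_a$ on the block $a$. Put $t_a=0$ for $a\notin Z$.

Identify $\xi_a$ with a vector by the cross product, so that $y\cdot\xi_ae_p=\xi_a\cdot(e_p\times y)$. Equation \eqref{eq.star} becomes
\begin{equation}\label{eq.last}
t_a+2\,\xi_a\cdot b_p=0\quad(p\in a),\qquad b_p=e_p\times y_p .
\end{equation}
We now choose $\nu^*_a$ and the three vectors $E_{Tp}$, separately for each block $a\neq T$. By Lemma \ref{lem.C}, $y_p$ can be any vector of $\Pi$. Since $e_p\notin\Pi$, the vector $b_p$ can be any vector of $e_p^\perp$.

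Let $z$ span $\ker C_a^\tp$, and call the coordinates of the block $p_1,p_2,p_3$. Adding a multiple of $(\lambda_{p_1}^*-F_T\Gamma)z$ to $E_{Tp_1}$ leaves $y_{p_1}$ unchanged. It changes $y_{p_1}'$ by the same multiple of
$$y^\sharp=C_a^\tp(\lambda_{p_1}^*F_T^{-1}z-\Gamma z)\in\Pi .$$
By our choice of basis, $z$ is not an eigenvector of $F_T$. Thus $C_a^\tp F_T^{-1}z\neq0$, and $y^\sharp\neq0$ for generic $\nu_a^*$. Choose the $E_{Tp}$ so that $b_{p_1}=e_{p_1}\times y^\sharp$ and so that $b_{p_1},b_{p_2},b_{p_3}$ are independent.

Then \eqref{eq.last} says that $\xi_a=-\frac12t_a\xi^0_a$, where $\xi^0_a\cdot b_p=1$ for all three $p$. In particular $\xi_a^0\cdot(e_{p_1}\times y^\sharp)=1$. So by changing $E_{Tp_1}$ as above we can make $\bar\theta_a(\xi_a^0)\neq0$ without altering the $b_p$. The independence of the $b_p$ and the condition $\bar\theta_a(\xi^0_a)\neq 0$ are open. We may therefore also arrange that all entries of $E$ outside the diagonal blocks are non-zero.

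A solution is now determined by the numbers $t_a$ with $a\in Z$, and $\bar\theta_a=0$ forces $t_a=0$. Since $|Z|\le L-m$, this proves (W). Proposition \ref{prop.K}, statement (S) and Theorem \ref{thm.main}(ii) follow.\qed

\section{Recovery from all spectra -- Proof of Theorem \ref{thm.main}(iii)}

In this section the geometry is fully spatial, and $a,b,c$ denote atoms. The spectra of $H$ at all masses are encoded by the polynomial
$$P_H(\mu)=\det(I+D_\mu H).$$

\begin{theorem}\label{thm.all}
If $H\in\Sym^2W$ is transcendental and $H'\in\Sym^2W$ satisfies $P_{H'}=P_H$, then $H'=H$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm.main}(iii), assuming Theorem \ref{thm.all}]
We use the familiar principle that one further generic experiment removes a finite ambiguity. By Proposition \ref{prop.facts}(i) we may take $(H,\mu^1,\dots,\mu^K)$ to be transcendental. Let $H'$ have the same $K$ spectra as $H$.

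By Proposition \ref{prop.reduction} and Proposition \ref{prop.facts}(ii), applied to the first $K-1$ spectra, the entries of $H'$ are algebraic over $k_0(H,\mu^1,\dots,\mu^{K-1})$. The coordinates of $\mu^K$ are algebraically independent over this field. So $P_{H'}(\mu^K)=P_H(\mu^K)$ implies $P_{H'}=P_H$, and Theorem \ref{thm.all} gives $H'=H$.
\end{proof}

We prove Theorem \ref{thm.all} in two steps. The first is a block version of the fact that principal minors determine a symmetric matrix up to signs \cite{ES}, and it ends with the same argument about signs on triangles.

\begin{lemma}\label{lem.gauge}
Under the hypotheses of Theorem \ref{thm.all}, we have $H'=gHg^\tp$ for some $g=\diag(g_1,\dots,g_N)$ with $g_a\in O(3,\C)$.
\end{lemma}
\begin{proof}
Any forces on three atoms can be balanced by forces on the remaining atoms, because those are not collinear. Hence the $45$ entries of the principal submatrix of $H$ on any three atoms are algebraically independent over $k_0$.

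Setting all but one of the $\mu_a$ to zero shows that $H_{aa}$ and $H'_{aa}$ have the same eigenvalues $f_p$, $p\in a$. These are distinct and non-zero. Conjugate $H$ and $H'$ by block diagonal orthogonal matrices so that both have diagonal blocks $\diag(f_p)$. Call the resulting matrices $Y$ and $Y'$. Then $P_Y=P_{Y'}$.

Fix three atoms $a,b,c$, and let $k$ be the algebraic closure of $k_0(H_{aa},H_{bb},H_{cc})$. The $27$ entries of $Y_{ab},Y_{bc},Y_{ca}$ are algebraically independent over $k$. Let $L_{ab}$ be the algebraic closure of $k(Y_{ab})$, and define $L_{bc}$ and $L_{ca}$ similarly.

For $p\in a$ and $q\in b$, evaluate $P_Y$ at $\mu_a=-1/f_p$ and $\mu_b=-1/f_q$, with all other entries of $\mu$ equal to zero. Expanding the determinant shows that the result is a polynomial over $k$ in $Y_{ab}$ of the form
\begin{equation}\label{eq.pi}
\pi_{pq}(Y_{ab})=\gamma_{pq}Y_{pq}^2+(\text{terms of higher degree}),\qquad\gamma_{pq}\neq0 .
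\end{equation}
These nine polynomials are algebraically independent, because their lowest terms are. We have $\pi_{pq}(Y'_{ab})=\pi_{pq}(Y_{ab})$, and $Y'_{ab}$ has only nine entries. So those entries are algebraic over the field generated over $k$ by the values $\pi_{pq}(Y_{ab})$, and they lie in $L_{ab}$. The same holds for $bc$ and $ca$.

The coefficient of $\mu_a\mu_b\mu_c$ in the power series $\log P_Y$ is $2\tr(Y_{ab}Y_{bc}Y_{ca})$. By Proposition \ref{prop.facts}(iii),
\begin{equation}\label{eq.tensor}
\sum_{p\in a,\,q\in b,\,r\in c}Y_{pq}\otimes Y_{qr}\otimes Y_{rp}=\sum_{p\in a,\,q\in b,\,r\in c}Y'_{pq}\otimes Y'_{qr}\otimes Y'_{rp}
\end{equation}
in $L_{ab}\otimes_kL_{bc}\otimes_kL_{ca}$. The nine tensors $\sum_rY_{qr}\otimes Y_{rp}$ are linearly independent. Contracting \eqref{eq.tensor} with linear forms on the last two factors therefore shows that each $Y_{pq}$ lies in the $k$-span of the entries of $Y'_{ab}$. By dimension, $Y_{ab}$ and $Y'_{ab}$ have the same span. Thus each $Y'_{pq}$ is a linear form over $k$ in the entries of $Y_{ab}$. Comparing the quadratic terms in \eqref{eq.pi} gives
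$$Y'_{pq}=\varepsilon_{pq}Y_{pq},\qquad\varepsilon_{pq}=\pm1 .$$
Now \eqref{eq.tensor} gives $\varepsilon_{pq}\varepsilon_{qr}\varepsilon_{rp}=1$ whenever $p,q,r$ belong to three different atoms.

Fix a coordinate $p_0$ of atom $1$, and put $\varepsilon_q=\varepsilon_{p_0q}$ for each $q$ outside atom $1$. Then $\varepsilon_{qr}=\varepsilon_q\varepsilon_r$ for $q$ and $r$ in different atoms other than $1$. For any $p$ in atom $1$ and such $q,r$ we get $\varepsilon_{pq}\varepsilon_q=\varepsilon_{pr}\varepsilon_r$. So this sign depends only on $p$, and we call it $\varepsilon_p$. Then $Y'=\diag(\varepsilon)\,Y\diag(\varepsilon)$, which proves the lemma.
\end{proof}

\begin{lemma}\label{lem.rigid}
If $g=\diag(g_1,\dots,g_N)$ with $g_a\in O(3,\C)$ and $gR=R$, then $g=\pm I$.
\end{lemma}
\begin{proof}
Renumber the atoms so that no four of $x_1,\dots,x_5$ are coplanar. The rigid motions which vanish at atoms $a$ and $b$ are the multiples of the rotation $r^{ab}$ about the line through $x_a$ and $x_b$. Since $g$ is block diagonal, it multiplies $r^{ab}$ by a scalar $\gamma_{ab}$.

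For $a\le4$, the three motions $r^{ab}$ with $b\le4$ and $b\neq a$ form a basis of the rotations about $x_a$. The motion $r^{a5}$ has three non-zero coordinates in this basis, because no four of the five atoms are coplanar. So $\gamma_{ab}=\gamma_{a5}$ for all these $b$. It follows that the six scalars $\gamma_{ab}$ with $a,b\le4$ have a common value $\gamma$.

The rotations about the edges of a tetrahedron span $R$, so $g$ acts on $R$ as $\gamma$. Applying this to translations gives $g_a=\gamma I_3$ for every $a$. Finally $\gamma^2=1$ by orthogonality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.all}]
Write $H'=gHg^\tp$ as in Lemma \ref{lem.gauge}. The image of $H$ is $W$, and the image of $H'$ is contained in $W$. So $gW=W$. Since $g$ is orthogonal, $gR=R$. By Lemma \ref{lem.rigid} we have $g=\pm I$, and therefore $H'=H$.
\end{proof}

\section{Future directions}
Theorem \ref{thm.main} determines the exact threshold for recovery up to finite ambiguity. For fully spatial molecules it shows that the threshold for unique recovery is $\lfloor3N/2\rfloor-1$ or $\lfloor3N/2\rfloor$. We have not decided between these two values. The parameter count leaves equations to spare at the smaller one, which suggests that it is the correct value.

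For applications, the main question is whether $O(N)$ spectra still suffice when each atom has only two or three available masses. One would also like versions for force fields with a prescribed point group, and estimates for the stability of the recovery. Our degenerations give no useful bound on the condition number.

\end{document}
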